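\documentclass[12pt,oneside]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Regularity of conjugacies: a short proof]{A short proof of the regularity of conjugacies of algebraic actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider an affine action on a compact homogeneous space which has irreducible linear part and contains two elements in general position. Gorodnik, Hitchman and Spatzier proved that a homeomorphism conjugating it to a $C^1$-close smooth action is a $C^\infty$-diffeomorphism. We give a short proof of this theorem under the same hypotheses. The proof needs no invariant manifolds, Liv\v{s}ic estimates or normal form theorems. Beyond basic analysis and linear algebra, it uses only elliptic regularity.
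\end{abstract}

\maketitle

{\small \tableofcontents}

\section{Introduction}

The conjugacy between an Anosov diffeomorphism and a nearby one is H\"older continuous, and usually no better. For actions of larger groups, conjugacies tend to be smooth. This phenomenon is central to the local rigidity theorems of Katok and Lewis \cite{KL}, Katok and Spatzier \cite{KS}, Margulis and Qian \cite{MQ}, and Fisher and Margulis \cite{FM}, where smoothness comes from abelian subgroups of higher rank.

Gorodnik, Hitchman and Spatzier \cite{GHS} showed that commuting elements are not needed. The purpose of this paper is to give a simpler proof of their Main Theorem, which we state in Section~\ref{s:main}. Its two principal applications are the following.

\begin{thm}[\cite{GHS}]\label{th:torus}
Let $d\ge2$, and let $\Gamma\subset\SL_d(\mathbb Z)$ be finitely generated and Zariski dense in $\SL_d(\R)$. A homeomorphism which conjugates the linear action of $\Gamma$ on $\mathbb T^d$ to a sufficiently $C^1$-close $C^\infty$-action is a $C^\infty$-diffeomorphism.
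\end{thm}

\begin{thm}[\cite{GHS}]\label{th:simple}
The same conclusion holds for the action by left translations of a finitely generated Zariski dense subgroup $\Gamma\subset G$ on $G/\Lambda$, where $G$ is a connected noncompact simple Lie group and $\Lambda$ is a cocompact lattice.
\end{thm}

For tori, there were earlier results of Cawley \cite{Ca} in dimension two and of Hitchman \cite{Hi} in general. More recently, Brown and Shi \cite{BS} obtained smooth simultaneous conjugacies on tori from a different kind of hypothesis, on Lyapunov exponents.

The proof in \cite{GHS} has five stages. The conjugacy $\Phi$ is shown to be H\"older, and then, by an analysis of cones, to preserve the fast stable foliation of an element $f$. Estimates of Liv\v{s}ic type give $C^1$-compactness of the maps $f^{-n}gf^n$ on the fast stable leaves. The Bochner--Montgomery theorem then makes $\Phi$ differentiable along these leaves. Finally, nonstationary linearization, Poincar\'e recurrence and elliptic regularity give smoothness.

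Two observations allow us to bypass most of this work. The first is that irreducibility forces the H\"older exponent of $\Phi$ to be close to $1$ on the whole space. Any exponent above $1/2$ makes the quadratic error in Taylor's formula negligible, so $\Phi$ can be blown up at every point along the most contracted direction of the \emph{affine} map. The second is that the coordinates of all these blow-ups, with the constants, span a finite-dimensional translation invariant space of functions. Such a space consists of smooth functions, and it follows that the blow-ups are linear. We never construct a foliation for the perturbed action, and we never need the derivatives of $f^{-n}gf^n$ to be bounded.

Several ingredients are borrowed. The sequences $f^{-n}gf^n$ were introduced in \cite{Hi}. Good pairs, the finite set $Q$ in Section~\ref{s1}, and the final appeal to elliptic regularity come from \cite{GHS}. The idea of deriving smoothness along leaves from limits of recurrent maps goes back to \cite{KS}. Our H\"older estimate adapts the classical one \cite[Theorem~19.1.2]{KH}. The limits in Sections~\ref{s2} and \ref{s4} are modelled on nonstationary linearization and the affine structures it defines \cite{KL,GK,Sa,KaS}. Smoothness of finite-dimensional translation invariant spaces is classical; see \cite{AK}. We prove what we need from these sources.

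\section{Main result}\label{s:main}

Throughout, $X=G/\Lambda$, where $G$ is a connected Lie group with Lie algebra $\g$ and $\Lambda$ is a cocompact lattice. We write $\mu$ for the invariant probability measure, $\Diff(X)$ for the group of $C^\infty$-diffeomorphisms, and $e^vx$ for $\exp(v)x$. The group $\Aff(X)$ consists of the maps $h(x)=c\cdot a(x)$, where $c\in G$ and $a$ is an automorphism of $G$ with $a(\Lambda)=\Lambda$. The \emph{linear part} $Dh=\Ad(c)\circ da_e$ is an automorphism of $\g$, and
\[
h(e^vx)=e^{(Dh)v}h(x)\qquad(v\in\g,\ x\in X).
\]
The generators of the flows $x\mapsto e^{tv}x$ trivialize the tangent bundle, and in this trivialization the differential of $h$ is $Dh$ at every point. As $X$ is compact, $|\det Dh|=1$.

Let $W^{min}_h\subset\g$ be the sum of the generalized eigenspaces of $Dh$ for the eigenvalues of least modulus, and let $P^{min}_h$ be the spectral projection onto it.

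\begin{defin}[\cite{GHS}]\label{d:good}
A pair $f,g\in\Aff(X)$ is \emph{good} if
\begin{enumerate}
\item[(i)] $Df$ is partially hyperbolic, so that some eigenvalue is off the unit circle;
\item[(ii)] the restriction of $Df$ to $W^{min}_f$ is semisimple;
\item[(iii)] $P^{min}_f\circ Dg$ restricts to an invertible map of $W^{min}_f$;
\item[(iv)] whenever $n_1<n_2<\cdots$ are positive integers, the points $f^{-n_i}gf^{n_i}(x)$ are dense in $X$ for almost every $x$.
\end{enumerate}
\end{defin}

\begin{mainthm}[\cite{GHS}]
Suppose that $\Gamma$ is a finitely generated group, and that $\alpha_0:\Gamma\to\Aff(X)$ is an action whose linear part is irreducible on $\g$ and whose image contains a good pair. If an action $\alpha_1:\Gamma\to\Diff(X)$ is sufficiently $C^1$-close to $\alpha_0$, then any homeomorphism $\Phi$ of $X$ with
\[
\Phi\circ\alpha_0(\gamma)=\alpha_1(\gamma)\circ\Phi\qquad(\gamma\in\Gamma)
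\]
is a $C^\infty$-diffeomorphism.
\end{mainthm}

Closeness is measured on a finite generating set, which amounts to closeness on any prescribed finite subset of $\Gamma$. The required neighborhood of $\alpha_0$ does not depend on $\Phi$.

\begin{remark}
Closeness enters only in Proposition~\ref{p:holder}. Conditions (iii) and (iv) enter only in Lemma~\ref{l:finite}, where (iv) is applied to one sequence and one point.
\end{remark}

Theorems~\ref{th:torus} and \ref{th:simple} are deduced in Section~\ref{s:good}.

\begin{proof}[Outline of the proof of the Main Theorem]
Both $\Phi$ and $\Phi^{-1}$ are H\"older with exponent $3/4$ (Section~\ref{s1}). This gives an expansion
\[
\Phi(e^vx)=\Phi(x)+\phi_x(v)+O(\|v\|^{3/2})
\]
in the most contracted direction, with $\phi_x$ equivariant but so far only continuous (Section~\ref{s2}). The good pair forces $\phi_x$ to be linear (Section~\ref{s3}). Iterating the expansion gives smoothness in that direction (Section~\ref{s4}), and irreducibility gives smoothness on $X$ (Section~\ref{s5}).
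\end{proof}

\section{Proof of the Main Theorem}

We write $A\ll B$ or $A=O(B)$ if $|A|\le CB$, with $C$ independent of the points, vectors and integers involved unless we say otherwise.

Fix a good pair $f_0=\alpha_0(\gamma_0)$, $g_0=\alpha_0(\gamma_1)$, and put
\[
f=\alpha_1(\gamma_0),\quad g=\alpha_1(\gamma_1),\quad L=Df_0,\quad W=W^{min}_{f_0},\quad P=P^{min}_{f_0}.
\]
Let $\lambda$ be the least modulus of an eigenvalue of $L$. By (i) and $|\det L|=1$, we have $\lambda<1$. By (ii), there is a Euclidean norm on $\g$ for which $\omega=\lambda^{-1}L|_W$ is an isometry. The eigenvalues of $L$ on $\ker P$ have modulus greater than $\lambda$, so
\begin{equation}\label{eq:L}
\|L^{-n}\|\ll\lambda^{-n}\quad(n\ge0),\qquad \lambda^nL^{-n}(1-P)\to0\quad(n\to\infty).
\end{equation}
For $v,w\in W$ this gives $[v,w]=L^{-n}[L^nv,L^nw]\to0$. Hence $W$ is abelian, and $e^{v+w}=e^ve^w$.

Embed $X$ in $\R^N$, and measure distances by the Euclidean norm $|\cdot|$. Then $|e^vx-x|\ll\|v\|$. Fix a smooth retraction $\pi$ of a neighborhood of $X$ onto $X$, and a smooth function $\chi$ which is compactly supported in that neighborhood and equals $1$ near $X$. Each $h\in\Diff(X)$ extends to the compactly supported smooth map
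\[
\tilde h=\chi\cdot(h\circ\pi):\R^N\to\R^N .
\]
Primes denote derivatives of maps between vector spaces. We have $\sup\|\tilde h'\|\ll1+\sup\|dh\|$, and $h\mapsto\tilde h$ is continuous in the $C^1$-topology. For $p\in X$, the image of $\tilde h'(p)$ is $T_{h(p)}X$. We denote by $F$ the extension of $f^{-1}$.

\subsection{$C^0$ implies H\"older with exponent $3/4$}\label{s1}

Replacing $f_0$ by $f_0^m$, $m\ge1$, keeps the pair good, leaves $W$ and $P$ unchanged, and replaces $\lambda$ by $\lambda^m$.

\begin{prop}\label{p:holder}
After replacing $f_0$ by a suitable power, the following holds for every $\alpha_1$ sufficiently $C^1$-close to $\alpha_0$.
\begin{enumerate}
\item[(a)] $\|F'\|\le b:=\lambda^{-5/4}$ on $\R^N$.
\item[(b)] Every conjugacy $\Phi$, and its inverse, is H\"older with exponent $3/4$.
\end{enumerate}
\end{prop}

\begin{proof}
The subspace $\bigcap_{\gamma\in\Gamma}\ker(P\circ D\alpha_0(\gamma))$ is invariant and proper, hence zero. The intersection is already zero over a finite set $Q\subset\Gamma$, so $\max_{\gamma\in Q}\|P\,D\alpha_0(\gamma)v\|\gg\|v\|$. Put $S=\gamma_0^{-m}Q$. Since $\|PL^{-m}v\|=\lambda^{-m}\|Pv\|$, we obtain from \eqref{eq:L} that
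\[
\lambda^{-m}\|v\|\ll\max_{s\in S}\|D\alpha_0(s)v\|\ll\lambda^{-m}\|v\|\qquad(v\in\g),
\]
uniformly in $m$. Likewise, the extension of $f_0^{-m}$ has derivative $O(\lambda^{-m})$.

Let $b=\lambda^{-5m/4}$, so that $b^{3/4}=\lambda^{-15m/16}$. Fix $m$ so large that the last derivative has supremum norm less than $b$ and that, for $i=0$,
\[
b^{3/4}<\max_{s\in S}|d\alpha_i(s)u|<b\quad\text{for all tangent vectors $u$ with $|u|=1$}.
\]
By compactness, both properties pass to all $\alpha_1$ close to $\alpha_0$. Replacing $f_0$ by $f_0^m$, we get (a).

The directions of short chords of $X$ approach unit tangent vectors. So there is $\delta>0$ such that, for $i=0,1$ and $p,q\in X$ with $|p-q|<\delta$,
\begin{equation}\label{eq:expand}
b^{3/4}|p-q|\le\max_{s\in S}|\alpha_i(s)p-\alpha_i(s)q|\le b\,|p-q|.
\end{equation}
Choose $\eta\in(0,\delta)$ such that $|x-y|<\eta$ implies $|\Phi(x)-\Phi(y)|<\delta$. Suppose that $|x-y|<\eta b^{-n}$. By the upper bound in \eqref{eq:expand}, the $\alpha_0$-images of $x$ and $y$ under any word of length at most $n$ in $S$ are less than $\eta$ apart. Hence the $\alpha_1$-images of $\Phi(x)$ and $\Phi(y)$ under any such word are less than $\delta$ apart. We may therefore apply the lower bound $n$ times, choosing one letter at a time, and we find
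\[
b^{3n/4}|\Phi(x)-\Phi(y)|<\delta .
\]
Taking the largest admissible $n$ gives $|\Phi(x)-\Phi(y)|\ll|x-y|^{3/4}$. The argument is symmetric in the two actions, so it also applies to $\Phi^{-1}$.
\end{proof}

From now on $\alpha_1$ and $\Phi$ are fixed, and implied constants may depend on them. The inequality that drives the rest of the proof is
\[
\kappa:=b\lambda^{3/2}=\lambda^{1/4}<1 .
\]

\subsection{Blow-ups of the conjugacy}\label{s2}

For $x\in X$, $v\in\g$ and $n\ge0$, set
\begin{gather*}
\Delta_n(x,v)=\Phi(f_0^n(e^vx))-\Phi(f_0^nx),\qquad B_n(x)=(F^n)'(\Phi(f_0^nx)),\\
\psi_n(x,v)=B_n(x)\Delta_n(x,v).
\end{gather*}
These are continuous in $(x,v)$. By Proposition~\ref{p:holder},
\[
\|B_n(x)\|\le b^n,\qquad|\Delta_n(x,v)|\ll\|L^nv\|^{3/4}.
\]
Since $F\circ\Phi\circ f_0=\Phi$, the chain rule gives $B_{n+k}(x)=B_n(x)B_k(f_0^nx)$, and Taylor's formula for $F$ gives
\[
\Delta_n(x,v)=B_1(f_0^nx)\Delta_{n+1}(x,v)+O(|\Delta_{n+1}(x,v)|^2).
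\]
Multiplying by $B_n(x)$, we obtain
\begin{equation}\label{eq:cauchy}
|\psi_{n+1}(x,v)-\psi_n(x,v)|\ll b^n\|L^{n+1}v\|^{3/2}\qquad(v\in\g).
\end{equation}
For $v\in W$ the right side is $O(\kappa^n\|v\|^{3/2})$. Thus the \emph{blow-up}
\[
\phi_x:W\to\R^N,\qquad\phi_x(v)=\lim_{n\to\infty}\psi_n(x,v),
\]
exists and is continuous. Summing \eqref{eq:cauchy} over $n\ge 0$ gives
\begin{equation}\label{eq:taylor}
\Phi(e^vx)=\Phi(x)+\phi_x(v)+O(\|v\|^{3/2})\qquad(v\in W).
\end{equation}
Letting $k\to\infty$ in $\psi_{n+k}(x,v)=B_n(x)\psi_k(f_0^nx,L^nv)$ gives
\begin{equation}\label{eq:equiv}
\phi_x(v)=B_n(x)\,\phi_{f_0^nx}(L^nv)\qquad(v\in W).
\end{equation}
We also record \eqref{eq:taylor} at the point $f_0^nx$ and the vector $L^nv$:
\begin{equation}\label{eq:small}
\Delta_n(x,v)=\phi_{f_0^nx}(L^nv)+O(\lambda^{3n/2}\|v\|^{3/2})\qquad(v\in W).
\end{equation}

The next lemma says that other ways of magnifying $\Delta_n$ produce nothing new.

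\begin{lemma}\label{l:unique}
Let $x\in X$, and let $M_n$ be $N\times N$ matrices with $\|M_n\|\ll b^n$. If $M_n\Delta_n(x,\cdot)$ converges pointwise on $W$ along a subsequence, then the limit is $M\phi_x$ for some matrix $M$.
\end{lemma}

\begin{proof}
By \eqref{eq:equiv} with $n=1$, each $\phi_y$ takes values in $T_{\Phi(y)}X$. On $T_{\Phi(f_0^nx)}X$, the matrix $B_n(x)$ is the differential of $f^{-n}$, and so is injective. Hence \eqref{eq:equiv} can be solved: $\phi_{f_0^nx}(L^nv)=C_n\phi_x(v)$ for a matrix $C_n$ independent of $v$. By \eqref{eq:small},
\[
M_n\Delta_n(x,v)=M_nC_n\phi_x(v)+O(\kappa^n\|v\|^{3/2}).
\]
The maps $M\phi_x$ form a finite-dimensional vector space, which is therefore closed under pointwise limits.
\end{proof}

\subsection{Linearity of the blow-ups}\label{s3}

\begin{prop}\label{p:linear}
For every $x\in X$, the map $\phi_x$ is linear.
\end{prop}

Let $\U$ be the space of continuous functions on $W$ spanned by the constants and the coordinates of all the maps $\phi_y$, $y\in X$. The proposition will follow from two properties of $\U$.

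\begin{lemma}\label{l:transl}
The space $\U$ is invariant under translations of $W$.
\end{lemma}

\begin{proof}
Since $W$ is abelian, for $v,w\in W$ we have
\[
\Delta_n(e^wx,v)=\Delta_n(x,v+w)-\Delta_n(x,w).
\]
So $B_n(x)\Delta_n(e^wx,v)\to\phi_x(v+w)-\phi_x(w)$. By Lemma~\ref{l:unique}, there is a matrix $M$ with $\phi_x(v+w)=\phi_x(w)+M\phi_{e^wx}(v)$ for all $v\in W$.
\end{proof}

\begin{lemma}\label{l:finite}
The space $\U$ is finite-dimensional.
\end{lemma}

\begin{proof}
Let $h_n=f_0^{-n}g_0f_0^n$. For $v\in W$, the vector $v_n=(Dh_n)v$ equals
\[
\omega^{-n}P(Dg_0)\omega^nv+\lambda^nL^{-n}(1-P)(Dg_0)\omega^nv .
\]
The orthogonal group is compact, so there are $n_1<n_2<\cdots$ with $\omega^{n_i}\to\mathrm{id}$. By \eqref{eq:L}, $v_{n_i}\to Av$, where $A=P(Dg_0)|_W$. By (iii), $A$ is invertible. By (iv), we can fix one point $x$ such that the points $h_{n_i}(x)$ are dense.

Let $y\in X$. Since $X$ has no isolated points, $y_n:=h_n(x)\to y$ along some subsequence of $\{n_i\}$. We let $n\to\infty$ along this subsequence and, for fixed $v\in W$, evaluate $\psi_n(y_n,v_n)$ in two ways. Implied constants may now depend on $v$.

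First, for $0\le k\le n$, \eqref{eq:L} gives
\[
\|L^kv_n\|=\|L^{-(n-k)}(Dg_0)L^nv\|\ll\lambda^k .
\]
So \eqref{eq:cauchy} yields $|\psi_n(y_n,v_n)-\psi_m(y_n,v_n)|\ll\kappa^m$ for $m\le n$. For fixed $m$, continuity gives $\psi_m(y_n,v_n)\to\psi_m(y,Av)$. Letting $n\to\infty$ and then $m\to\infty$, we conclude that
\[
\psi_n(y_n,v_n)\to\phi_y(Av).
\]

Second, $e^{v_n}y_n=h_n(e^vx)$ and $\Phi\circ f_0^n\circ h_n=g\circ\Phi\circ f_0^n$. With $p_n=\Phi(f_0^nx)$, Taylor's formula for $\tilde g$ gives
\[
\Delta_n(y_n,v_n)=g\bigl(p_n+\Delta_n(x,v)\bigr)-g(p_n)=\tilde g'(p_n)\Delta_n(x,v)+O(\lambda^{3n/2}).
\]
Therefore
\[
\psi_n(y_n,v_n)=M_n\Delta_n(x,v)+O(\kappa^n),\qquad M_n=B_n(y_n)\tilde g'(p_n).
\]
The matrices $M_n$ do not depend on $v$, and $\|M_n\|\ll b^n$.

By Lemma~\ref{l:unique}, $\phi_y\circ A=M\phi_x$ for some matrix $M$. As $y$ was arbitrary, $\U$ lies in the span of the constants and the $N$ coordinates of $\phi_x\circ A^{-1}$.
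\end{proof}

\begin{proof}[Proof of Proposition \ref{p:linear}]
By Lemma~\ref{l:finite}, $\U$ is closed under pointwise limits. By Lemma~\ref{l:transl} and approximation by Riemann sums, it is then invariant under convolution with smooth compactly supported functions. Hence the smooth elements of $\U$ form a dense subspace, which must be all of $\U$.

By \eqref{eq:taylor}, the maps $\phi_y$ are uniformly bounded on the unit ball of $W$. Their coordinates lie in a finite-dimensional space of smooth functions on this ball, where the $C^0$- and $C^2$-norms are equivalent. So $\|\phi_y''(v)\|\ll1$ for $y\in X$ and $\|v\|\le1$. Differentiating \eqref{eq:equiv} twice, we get, for any $v\in W$ and all large $n$,
\[
\|\phi_x''(v)\|\ll b^n\lambda^{2n}\to0 .
\]
Thus $\phi_x''=0$. Finally, $\phi_x(0)=0$.
\end{proof}

\subsection{Smoothness along the orbits of $W$}\label{s4}

\begin{prop}\label{p:smooth}
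There is $r>0$ such that the maps $\Phi_x(v)=\Phi(e^vx)$ are $C^\infty$ on the ball $\{v\in W:\|v\|<r\}$, and their derivatives of each order are bounded there uniformly in $x\in X$.
\end{prop}

\begin{proof}
We have $\Phi_x(v)=F^n\bigl(\Phi(f_0^nx)+\Delta_n(x,v)\bigr)$. Consider the smooth maps
\[
\Phi_{x,n}(v)=F^n\bigl(\Phi(f_0^nx)+\phi_{f_0^nx}(L^nv)\bigr)\qquad(v\in W).
\]
Since $F^n$ is $b^n$-Lipschitz, \eqref{eq:small} gives $|\Phi_{x,n}(v)-\Phi_x(v)|\ll\kappa^n\|v\|^{3/2}$. By the Arzel\`a--Ascoli theorem, it suffices to find $r$ such that, for each $k\ge1$, the numbers
\[
m_k(n)=\sup\{\|\Phi_{x,n}^{(k)}(v)\|:x\in X,\ \|v\|\le r\}
\]
are bounded in $n$.

By \eqref{eq:equiv} and linearity, $\Phi_{x,n}'(0)=\phi_x$. The number $K=1+\sup_x\|\phi_x\|$ is finite by \eqref{eq:taylor}. Linearity also gives $m_k(0)=0$ for $k\ge2$. We have the recursion
\[
\Phi_{x,n+1}=F\circ\Phi_{f_0x,n}\circ L|_W ,
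\]
in which $L|_W$ multiplies norms by $\lambda$.

Since $b\lambda^2<1$, we can choose $R>0$ with $\lambda^2(bR+K^2\sup\|F''\|)\le R$. Put $r=1/R$. If $m_2(n)\le R$, then $m_1(n)\le K$ by the mean value inequality, and the chain rule gives
\[
m_2(n+1)\le\lambda^2\bigl(b\,m_2(n)+m_1(n)^2\sup\|F''\|\bigr)\le R .
\]
By induction, $m_1$ and $m_2$ are bounded. If $k\ge3$ and $m_1,\dots,m_{k-1}$ are bounded, the chain rule gives
\[
m_k(n+1)\le b\lambda^k\,m_k(n)+C_k
\]
with $C_k$ independent of $n$. As $b\lambda^k<1$, the sequence $m_k$ is bounded too.
\end{proof}

\subsection{Completion of the proof}\label{s5}

We use the elliptic regularity theorem \cite[Theorem~6.33]{Fo}: if $\mathcal D$ is an elliptic operator of order $m$ with smooth coefficients, and $u$ is a distribution with $\mathcal Du\in L^2_{loc}$, then $u$ lies in the Sobolev space $H^m_{loc}$.

By irreducibility, the subspaces $D\alpha_0(\gamma)W$, $\gamma\in\Gamma$, span $\g$. Choose a basis $V_1,\dots,V_d$ of $\g$ from their union, and view its elements as vector fields on $X$. If $V_i=D\alpha_0(\gamma)v$ with $v\in W$, then
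\[
\Phi(e^{tV_i}x)=\alpha_1(\gamma)\bigl(\Phi_y(tv)\bigr),\qquad y=\alpha_0(\gamma)^{-1}x .
\]
By Proposition~\ref{p:smooth}, this is smooth in $t$ near $0$, with derivatives bounded uniformly in $x$. For $\xi\in C^\infty(X)$, we may thus differentiate the identity
\[
\int_X\Phi(e^{tV_i}x)\,\xi(x)\,d\mu=\int_X\Phi(x)\,\xi(e^{-tV_i}x)\,d\mu
\]
any number of times at $t=0$. It follows that all the distributional derivatives $V_i^k\Phi$ are bounded functions. The operator $\sum_iV_i^{2k}$ is elliptic of order $2k$, so the coordinates of $\Phi$ belong to $H^{2k}(X)$ for every $k$. By the Sobolev embedding theorem, $\Phi$ is $C^\infty$.

Suppose that $d\Phi$ annihilates the velocity of $t\mapsto e^{tv}x$ at $t=0$, for some $x\in X$ and $v\ne0$. Since $\Phi^{-1}$ is H\"older with exponent $3/4$, we would have, as $t\to0$,
\[
|t|\ll|e^{tv}x-x|\ll|\Phi(e^{tv}x)-\Phi(x)|^{3/4}\ll|t|^{3/2},
\]
which is absurd. So $d\Phi$ is everywhere invertible, and $\Phi^{-1}$ is $C^\infty$ by the inverse function theorem. This proves the Main Theorem. \qed

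\section{Existence of good pairs}\label{s:good}

For completeness, we check the hypotheses of the Main Theorem in the two applications. The arguments are those of \cite[Section~4]{GHS}, with small changes.

In both cases irreducibility follows from Zariski density. By \cite{BL,Pr}, a Zariski dense subgroup of a connected real semisimple algebraic group contains an $\R$-regular element. In $\SL_d(\R)$ such an element has real eigenvalues of distinct moduli. In a noncompact simple group, its adjoint action is semisimple and has an eigenvalue off the unit circle. Fix an $\R$-regular $f\in\Gamma$. Then (i) and (ii) hold, and it remains to choose $g$.

Put $h_n=f^{-n}gf^n$. Condition (iv) holds as soon as
\begin{equation}\label{eq:mix}
\int_X\xi_1\cdot(\xi_2\circ h_n)\,d\mu\to\int_X\xi_1\,d\mu\int_X\xi_2\,d\mu\qquad(\xi_1,\xi_2\in L^2(X)).
\end{equation}
Indeed, let $U$ be open and nonempty, and let $E$ be the set of $x$ with $h_{n_i}(x)\notin U$ for all $i$. Then $0=\mu(E\cap h_{n_i}^{-1}U)\to\mu(E)\mu(U)$, so $\mu(E)=0$. Now let $U$ run through a countable base.

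\subsection{Tori}

\begin{proof}[Proof of Theorem \ref{th:torus}]
By Zariski density, some $g\in\Gamma$ has no zero entry in an eigenbasis of $f$. This gives (iii). It suffices to verify \eqref{eq:mix} on characters. This means showing that, for nonzero integer row vectors $k$ and $l$, we have $kf^{-n}g\ne lf^{-n}$ for large $n$. The lines spanned by $kf^{-n}$ and $lf^{-n}$ converge to coordinate axes of the dual eigenbasis. Since $d\ge2$, the matrix $g$ maps no such axis to an axis, and the claim follows.
\end{proof}

\subsection{Simple groups}

\begin{proof}[Proof of Theorem \ref{th:simple}]
Write $L=\Ad(f)$, $W=W^{min}_f$ and $P=P^{min}_f$. Consider the two conditions
\[
\det\bigl(P\Ad(g)|_W\bigr)\ne0,\qquad P\Ad(g)(1-P)\ne0 .
\]
Both are Zariski open. The first holds at the identity, and the second holds for some $g\in G$ because $\ker P$ is not an ideal. As $G$ is connected, some $g\in\Gamma$ satisfies both. The first is (iii). By the second,
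\[
0<\|P\Ad(g)(1-P)\|=\|L^nP\Ad(h_n)L^{-n}(1-P)\|\ll\|\Ad(h_n)\|\cdot\|\lambda^nL^{-n}(1-P)\|,
\]
so $\|\Ad(h_n)\|\to\infty$ by \eqref{eq:L}. The Howe--Moore theorem \cite{HM} states that matrix coefficients of mean zero functions in $L^2(G/\Lambda)$ tend to zero along any sequence which diverges modulo the center of $G$. This gives \eqref{eq:mix}.
\end{proof}

\end{document}
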